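\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\Hd}{\dot H^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{outline}{Outline}

\begin{document}

\title[Compactness and semicontinuity of mass]{Compactness and semicontinuity of mass for 3-manifolds of nonnegative scalar curvature}
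\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a compactness theorem for asymptotically flat 3-manifolds with nonnegative scalar curvature, vanishing first Betti number, and isoperimetric constant bounded below. No symmetry, smallness, or further curvature bound is assumed. Every sequence of such manifolds has a subsequence converging to a rectifiable 3-dimensional space of multiplicity one that carries a Riemannian metric. The metric tensors converge in measure in harmonic coordinates, and volumes, Dirichlet energies, and capacities converge to those of the limit metric. In the absence of horizons we show that Jauregui's capacity-volume mass is lower semicontinuous under this convergence. We also show, with no isoperimetric hypothesis, that it is lower semicontinuous under pointed volume-preserving intrinsic flat convergence to any asymptotically flat local integral current space. This settles the problem left open by Jauregui, Perales, and Portegies.
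\end{abstract}

\maketitle

\section{Introduction}

A compact set $K$ in a Riemannian 3-manifold has a capacity and a volume radius,
$$\capac(K)=\frac1{4\pi}\inf\left\{\int|\nabla f|^2 : f\in C_c^\infty,\ f\ge1\text{ on }K\right\},\qquad \rho(K)=\left(\frac{3|K|}{4\pi}\right)^{1/3}.$$
In $\R^3$ one has $\rho(K)\le\capac(K)$. Jauregui \cite{Jau} proposed to measure total mass by the failure of this inequality at infinity:
\begin{equation}\label{eq_mcv}
m_{CV}=\sup_{\{K_j\}}\ \limsup_{j\to\infty}\ \big[\rho(K_j)-\capac(K_j)\big],
\end{equation}
where $\{K_j\}$ ranges over compact exhaustions. For asymptotically flat (AF) manifolds with nonnegative scalar curvature and no compact minimal surfaces, $m_{CV}$ equals the ADM mass \cite{Jau,BFM}. It makes sense, however, wherever volume and Dirichlet energy do.

Such definitions are wanted because Bartnik's mass-minimization problem and the stability of the positive mass theorem call for a direct method (see the introduction of \cite{JL}). One would like to extract a limit from a sequence of AF manifolds of nonnegative scalar curvature, and then to know that the mass does not jump up. Jauregui and Lee \cite{JL} proved the second statement for Huisken's isoperimetric mass. They considered manifolds with no compact minimal surfaces and with isoperimetric constants bounded below, and they \emph{assumed} pointed volume-preserving intrinsic flat ($\VF$) convergence to a space that is a $C^0$ Riemannian manifold near infinity. Jauregui, Perales, and Portegies \cite{JPP} proved that capacity is upper semicontinuous under pointed $\VF$ convergence, defined $m_{CV}$ on a larger class of limit spaces, and left its lower semicontinuity open. The first statement, that a limit exists with no loss of volume, is a scalar curvature compactness problem of the kind posed by Gromov and Sormani \cite{Sor}.

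In this paper we prove both a compactness theorem and the semicontinuity of $m_{CV}$. For $c>0$, let $\cM(c)$ be the class of AF 3-manifolds with nonnegative scalar curvature and $b_1=0$ in which
\begin{equation}\label{eq_iso}
P(E)\ge c\,|E|^{2/3}
\end{equation}
for all bounded sets $E$, where $P$ denotes perimeter. An AF manifold with no compact minimal surfaces is diffeomorphic to $\R^3$ \cite[Lemma 4.1]{HI}, so the sequences considered in \cite{JL} lie in some $\cM(c)$. We assume no bound on the mass and no uniformity in the asymptotics.

A lower bound on scalar curvature does not prevent distances from collapsing \cite{LNN,KX}, so we compare manifolds through their Green's functions instead. These define maps into a fixed compact subset $Q$ of $\ell^2$. The limit is a \emph{Riemannian current} $N=(X,T,g)$: an integral 3-current $T$ of multiplicity one and without boundary, with a measurable inner product $g$ on its tangent spaces. Volume, the Dirichlet energy $\cE$, and capacity on $N$ are all computed from $g$. The distance of $\ell^2$ is auxiliary. Precise definitions, including that of the algebra $\cA$ of test functions, are in Section \ref{sec_defs}.

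\begin{thm}\label{thm_compact}
Let $(M_i,g_i)\in\cM(c)$ and $p_i\in M_i$. After passing to a subsequence, there are a nonzero Riemannian current $N=(X,T,g)$ and smooth maps $\Phi_i:M_i\to Q$, whose components are multiples of truncated Green's functions (the zeroth with pole $p_i$), such that the following hold.
\begin{enumerate}[(a)]
\item \emph{(Volume)} $\Phi_{i\#}\vol_{g_i}\to\vol_g$ as Radon measures on $Q_+=Q\cap\{z_0>0\}$.
\item \emph{(Metric)} For $F,H\in\cA$, the functions $g_i(\nabla(F\circ\Phi_i),\nabla(H\circ\Phi_i))$ converge in measure to $g(\nabla F,\nabla H)$, and their integrals converge.
\item \emph{(Energy)} The energy completion $\Hd(N)$ of $\cA$ embeds in $L^6(\vol_g)$. Every sequence $f_i\in\Hd(M_i)$ of bounded energy has a subsequence that converges in measure to some $f\in\Hd(N)$, with $\cE(f)\le\liminf\cE(f_i)$.
\item \emph{(Capacity)} Every compact $K\subset X$ has corresponding regions $K_i\subset M_i$ with $|K_i|\to\vol_g(K)$ and $\capac(K_i)\to\capac_N(K)$.
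\item \emph{(Current)} There are compact domains $Z_i\subset M_i$ with $|Z_i|+P(Z_i)\to0$ such that $\Phi_{i\#}[[M_i\setminus Z_i]]\to T$ on all tuples from $\cA$.
\end{enumerate}
\end{thm}

For noncollapsed sequences with Ricci curvature bounded below, volume convergence, rectifiability, and convergence of the energy are theorems of Cheeger and Colding \cite{CC}. Theorem \ref{thm_compact} gives analogs for scalar curvature. It has a consequence that does not mention limit spaces. A \emph{Green ball} is a superlevel set of a Green's function.

\begin{cor}\label{cor_charts}
Given $c,\eps>0$, there is an integer $n$ with the following property. Every Green ball $U$ in every $(M,g)\in\cM(c)$ contains Borel sets $A_1,\dots,A_n$ with $|U\setminus\bigcup A_j|\le\eps|U|$ such that, for each $j$, some map $u_j$ into $\R^3$, whose components are linear combinations of three Green's functions, is injective on $A_j$ and satisfies
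$$(1-\eps)g\le u_j^*g_{\R^3}\le(1+\eps)g\quad\text{on }A_j.$$
\end{cor}

Our second main result concerns the mass.

\begin{thm}\label{thm_mass}
Let $(M_i,g_i,p_i)$ be pointed AF 3-manifolds with nonnegative scalar curvature and no compact minimal surfaces.
\begin{enumerate}[(a)]
\item If $M_i\in\cM(c)$ and $M_i\to N$ as in Theorem \ref{thm_compact}, then
$$0\le m_{CV}(N)\le\liminf_{i\to\infty}m_{ADM}(M_i).$$
\item If $M_i$ converges in the pointed $\VF$ sense to an AF local integral current space $N$, as defined in \cite[Section 5]{JPP}, then
$$m_{CV}(N)\le\liminf_{i\to\infty}m_{ADM}(M_i).$$
\end{enumerate}
\end{thm}

Part (b) is the statement sought in \cite{JPP}. In contrast with \cite{JL}, it requires neither a bound on isoperimetric constants nor a Riemannian end in the limit.

The earlier compactness results for scalar curvature known to us assume a special form of the metric or closeness to a model. The first kind covers rotationally symmetric, warped product, and conformal metrics \cite{PTW,TW,ATW}. The closest result of the second kind is due to Lee, Naber, and Neumayer \cite{LNN}, who obtain rectifiable Riemannian limits, in all dimensions, when the entropy is almost Euclidean. The idea of retaining Sobolev spaces and giving up distances is theirs. Dong and Song \cite{DS} and Wang and Zhang \cite{WZ} treat sequences whose mass tends to zero. Mazurowski and Yao \cite{MY1,MY2} study whether scalar curvature bounds pass to a smooth weak limit that is given in advance. In Theorem \ref{thm_compact} the constant $c$ is arbitrary and the limit is not prescribed. We do not treat closed manifolds, and we make no claim about convergence of distance functions.

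The framework of the proof comes from spectral convergence \cite{BBG,KK,KS}, which under \eqref{eq_iso} alone would yield only an abstract Dirichlet space. Scalar curvature enters through Stern's level set identity \cite{St} and a sharp inequality of Munteanu and Wang \cite{MW}. These bound the Hessians of all Green's functions, so the inner products of their gradients converge strongly. The main difficulty is to show that the limiting gradients span three dimensions. If they spanned fewer, then after a blow-up $t\mapsto\int_{\{G=t\}}|\nabla G|^{5/4}$ would be convex, as it is for harmonic functions in the plane, whereas the Munteanu--Wang inequality bounds it by a multiple of $\sqrt t$. The sharp constant in the same inequality then excludes multiple sheets.

\begin{outline}
Section \ref{sec_defs} gives the definitions and the estimates for Green's functions. Theorem \ref{thm_compact} and Corollary \ref{cor_charts} are proved in Section \ref{sec_compact}, and Theorem \ref{thm_mass} in Section \ref{sec_mass}. Section \ref{sec_examples} has examples that explain the hypotheses.
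\end{outline}

\section{Definitions and basic estimates}\label{sec_defs}

As in \cite{JL}, an AF manifold is smooth, complete, connected, oriented, and without boundary. It has integrable scalar curvature and one end, on which $\partial^k(g-\delta)=O(|x|^{-1-k})$ for $k\le2$. We write $\cE(f)=\int|\nabla f|^2$, and $\Hd(M)$ for the completion of $C_c^\infty(M)$ in the norm $\cE^{1/2}$. Inequality \eqref{eq_iso} implies $\|f\|_6\le C\|\nabla f\|_2$, and hence that the heat kernel at time $s$ is at most $Cs^{-3/2}$ \cite{Var}, with $C=C(c)$. The class $\cM(c)$ is invariant under scaling.

\subsection{Riemannian currents and convergence in measure}

Let
$$Q=\{z=(z_0,z_1,\dots)\in\ell^2:|z_k|\le2^{1-k}\},\qquad Q_+=Q\cap\{z_0>0\}.$$
A function on $Q$ is \emph{cylindrical} if it is a smooth function of finitely many coordinates. Let $\cA$ be the algebra of cylindrical functions that vanish on $\{z_0\le s\}$ for some $s>0$.

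We use the currents of Ambrosio and Kirchheim \cite{AK}. An integer rectifiable 3-current in $\ell^2$ is given by a vector measure $\theta\tau\,\cH^3\llcorner S$. Here $S$ is countably rectifiable, $\tau$ is a unit 3-vector orienting its approximate tangent spaces, and the multiplicity $\theta$ is a positive integer \cite[Section 9]{AK}. Integral currents in a compact set, with bounded masses and boundary masses, subconverge weakly to an integral current \cite[Theorems 5.2 and 8.5]{AK}.

\begin{definition}
A \emph{Riemannian current} $N=(X,T,g)$ consists of an integral current $T=\tau\,\cH^3\llcorner S$ with $S\subset Q_+$ and $\partial T=0$, and a Borel field $g$ of inner products on the tangent spaces of $S$. We require that the volume measure $\vol_g$ be a Radon measure on $Q_+$, and that $\cE(F)=\int|\nabla F|_g^2\,d\vol_g$ be finite for $F\in\cA$. The set $X$ is the support of $\vol_g$ in $Q_+$. For compact $K\subset X$ we put
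$$\capac_N(K)=\frac1{4\pi}\inf\{\cE(F):F\in\cA,\ F\ge1\text{ on }K\},$$
and we define $m_{CV}(N)$ by \eqref{eq_mcv}, using $\vol_g$ and $\capac_N$.
\end{definition}

\begin{definition}
Suppose $\Phi_i:M_i\to Q$ and $\Phi_{i\#}\vol_{g_i}\to\mu$ as Radon measures on $Q_+$. Write $F^i=F\circ\Phi_i$. Functions $f_i$ on $M_i$ \emph{converge in measure} to a function $f$ on $Q_+$ if for all $s,\delta>0$ there is $F\in C(Q)$ with
$$\mu\{z_0>s,\ |f-F|>\delta\}<\delta,\qquad \limsup_{i\to\infty}\big|\{z_0^i>s,\ |f_i-F^i|>\delta\}\big|<\delta.$$
\end{definition}

The usual rules hold, with the usual proofs. One may compose finitely many such sequences with a function that is continuous at almost every limit value. Fatou's lemma holds. Integrals converge when the $f_i$ are uniformly integrable and supported in $\{z_0^i>s\}$ for a fixed $s>0$.

For compact $K\subset Q_+$, the \emph{corresponding regions} (cf.\ \cite{JL,JPP}) are
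$$K_i=\Phi_i^{-1}\{\dist(\cdot,K)\le\alpha_i\},\qquad\alpha_i\to0.$$
We always let $\alpha_i\to0$ slowly enough that $\one_{K_i}\to\one_K$ in measure. This is possible by the portmanteau theorem.

\subsection{Green's functions}

Let $M\in\cM(c)$. Let $G_x=G(x,\cdot)$ be the solution of $-\Delta G_x=\delta_x$ that vanishes at infinity, and put $U(x,t)=\{G_x>t\}$. The flux $\int_{\{G_x=t\}}|\nabla G_x|$ equals 1 at each regular value. Quotients $|\nabla^2v|^2/|\nabla v|$ are taken to be zero on $\{\nabla v=0\}$, where $\nabla^2v=0$ almost everywhere.

\begin{lemma}
For $G=G_x$, $t>0$ (a regular value in \eqref{eq_MW}), and $f\in C_c^\infty(M)$, we have, with $C=C(c)$,
\begin{gather}
\int_{\{G=t\}}|\nabla G|^2\le4\pi t^2,\label{eq_MW}\\
\frac1{48\pi^2t^3}\le|U(x,t)|\le\frac C{t^3},\label{eq_vol}\\
\int_{\{G<t\}}\frac{|\nabla^2G|^2}{|\nabla G|}\le Ct,\label{eq_hess}\\
\iint_{\{G(x,y)>t\}}(f(x)-f(y))^2\,dx\,dy\le Ct^{-5}\cE(f).\label{eq_poinc}
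\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{eq_MW}, and the connectedness of the level sets, are \cite[Corollary 1.2 and Lemma 2.3]{MW}. These results apply to complete one-ended 3-manifolds with scalar curvature $R\ge0$, $b_1=0$, asymptotically nonnegative Ricci curvature, and $G\to0$ at infinity.

Put $q=|\nabla G|$. H\"older's inequality and \eqref{eq_MW} give $\int_{\{G=t\}}q^{-1}\ge(4\pi t^2)^{-2}$, and the lower bound in \eqref{eq_vol} follows from the coarea formula. The upper bound is the Sobolev inequality for $\min(G,t)$, whose energy is $t$.

For \eqref{eq_hess} we follow Stern \cite{St}. Let $q_\delta=(q^2+\delta)^{1/2}$. The Bochner formula gives $\Delta q_\delta\ge-|\mathrm{Ric}|\,q$. On a regular level set with Gauss curvature $\kappa$, the Gauss equation turns it into
$$2q_\delta\,\Delta q_\delta\ge|\nabla^2G|^2+q^2(R-2\kappa).$$
Multiply $\Delta q_\delta$ by $\varphi(G)$, where $0\le\varphi\in C_c^\infty(0,\infty)$, and integrate. Use the first inequality over an open neighborhood of the critical values, and the second elsewhere. Let $\delta\to0$, and then shrink the neighborhood using Sard's theorem. Since the level sets are connected, the Gauss--Bonnet theorem yields
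$$\int\varphi(G)\frac{|\nabla^2G|^2}q\le2\int\varphi''(G)q^3+8\pi\int_0^\infty\varphi\le8\pi\int_0^\infty\big(s^2|\varphi''|+\varphi\big)\,ds.$$
So the integral over $\{t/2\le G\le t\}$ is at most $Ct$, and we sum over dyadic intervals.

Finally, let $G^{(\lambda)}$ be the kernel of $(\lambda-\Delta)^{-1}$. By the heat kernel bound, $G-G^{(\lambda)}\le C\sqrt\lambda$. Thus $G^{(\lambda)}\ge t/2$ on $\{G>t\}$ if $\lambda=t^2/4C^2$. As $\lambda\int G^{(\lambda)}(x,y)\,dy\le1$, the spectral theorem gives
$$\lambda\iint G^{(\lambda)}(x,y)(f(x)-f(y))^2\le2\langle f,f-\lambda(\lambda-\Delta)^{-1}f\rangle\le2\lambda^{-1}\cE(f).$$
This proves \eqref{eq_poinc}.
\end{proof}

Fix a smooth concave function $\eta$ with $\eta(t)=t$ on $[0,1]$, $\eta'>0$ on $[0,2)$, and $\eta$ constant on $[2,\infty)$. Put $\eta_L(t)=L\eta(t/L)$. A \emph{truncated Green's function} is a function $v=\eta_L(G_x)$. It is smooth and belongs to $\Hd(M)$. Since $(\eta'')^2\le C\eta'$, estimates \eqref{eq_MW} and \eqref{eq_hess} give
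\begin{equation}\label{eq_tame}
[v]:=\sup|v|+\|\nabla v\|_2+\|\nabla v\|_3+\int\frac{|\nabla^2v|^2}{|\nabla v|}\le C(L).
\end{equation}
The quantity $[v]$ is homogeneous of degree one. By H\"older's inequality, $\|\nabla^2v\|_{3/2}\le[v]$ and $\int|\nabla v||\nabla^2v|\le[v]^2$.

A bounded number of these functions approximate all functions of bounded energy.

\begin{lemma}\label{lem_approx}
Given $c,V,\eps>0$, there are $n$ and $L$ with the following property. If $M\in\cM(c)$ and $U\subset M$ is a bounded open set with $|U|\le V$, then there are $x_1,\dots,x_n\in M$ such that every $f\in\Hd(M)$ with $\cE(f)\le1$ admits $f'=\sum a_k\eta_L(G_{x_k})$ with
$$|a_k|\le n,\qquad\|f-f'\|_{L^2(U)}\le\eps,\qquad\|\nabla f'\|_2\le1+\eps.$$
\end{lemma}

\begin{proof}
The restriction map $\Hd(M)\to L^2(U)$ has norm at most $CV^{1/3}$, and its adjoint is $h\mapsto Gh=\int_UG_x\,h(x)\,dx$. By \eqref{eq_vol}, $\iint_{U\times U}G^2\le C(c,V)$. The singular value decomposition therefore gives orthonormal $\psi_1,\dots,\psi_d\in\Hd(M)$, with $d\le C(c,V,\eps)$, such that $\psi_j=Gh_j$ with $\|h_j\|_2\le2/\eps$, and $\|f\|_{L^2(U)}\le\frac\eps2\|\nabla f\|_2$ for all $f$ orthogonal to them. It suffices to approximate each $\psi=Gh$ in $\Hd(M)$, to a prescribed accuracy, by a sum of the required form.

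Let $G^Lh=\int_U\eta_L(G_x)h(x)\,dx$. For $L'>L$ put $\beta=\eta_{L'}-\eta_L$. Then $0\le\beta(t)\le t\one_{\{t>L\}}$ and $\|\Delta\beta(G_x)\|_1=\int|\beta''|\le2$. By \eqref{eq_vol}, the symmetric kernel
$$k(x,y)=\int\langle\nabla\beta(G_x),\nabla\beta(G_y)\rangle=-\int\beta(G_y)\,\Delta\beta(G_x)$$
satisfies $\int|k(x,y)|\,dy\le2\sup_z\int_{U(z,L)}G_z\le CL^{-2}$. Apply Schur's test and let $L'\to\infty$ to get $\|\nabla(Gh-G^Lh)\|_2\le C\|h\|_2/L$.

Fix $L$ large, and use Maurey's sampling argument \cite{Pis}. Choose $x_1,\dots,x_l$ independently with law $|h|\,dx/\|h\|_1$. The sum $l^{-1}\|h\|_1\sum\operatorname{sgn}h(x_k)\,\eta_L(G_{x_k})$ has mean $G^Lh$, and its variance in $\Hd(M)$ is at most $2L\|h\|_1^2/l$. So some choice is as close to $G^Lh$ as needed, with $l$ bounded in terms of $c,V,\eps$.
\end{proof}

\section{Compactness}\label{sec_compact}

Let $M_i\in\cM(c)$ and $p_i\in M_i$. We pass to subsequences without relabeling. Constants never depend on $i$.

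\subsection{Construction of the limit}

Put $v_{0,i}=\eta(G_{p_i})$. For each $j\ge1$, apply Lemma \ref{lem_approx} with $U=U(p_i,1/j)$ and $\eps=1/j$. List the resulting functions, multiplied by small constants, as
$$v_{k,i}=\eps_k\,\eta_{L_k}(G_{x_{k,i}}),\qquad[v_{k,i}]\le2^{-k}\qquad(k\ge1),$$
where $\eps_k>0$ and $L_k$ do not depend on $i$. Define
$$\Phi_i=(v_{0,i},\dots,v_{i,i},0,0,\dots):M_i\to Q.$$
For $s\le1$ we have $\{z_0^i>s\}=U(p_i,s)$. By \eqref{eq_vol} we may assume that $\Phi_{i\#}\vol_{g_i}$ converges to a nonzero Radon measure $\mu$ on $Q_+$. Lemma \ref{lem_approx} now reads as follows.
\begin{itemize}
\item[$(*)$] For each $j$ there is a compact set $\mathcal L_j$ of linear functions of a fixed finite set of coordinates such that, for large $i$, every $f\in\Hd(M_i)$ with $\cE(f)\le1$ admits $\ell\in\mathcal L_j$ with $\|f-\ell^i\|_{L^2(U(p_i,1/j))}\le1/j$ and $\|\nabla\ell^i\|_2\le1+1/j$.
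\end{itemize}
By \eqref{eq_MW}, a function $\chi=\chi(z_0)\in\cA$ that is constant for $z_0\ge1$ satisfies $\int|\nabla\chi^i|^3\le4\pi\int t^2|\chi'|^3\,dt$. Logarithmic cutoffs therefore give $\chi_n\in\cA$ with
\begin{equation}\label{eq_cutoff}
0\le\chi_n\le1,\qquad\chi_n=1\text{ on }\{z_0\ge1/n\},\qquad\sup_i\|\nabla\chi_n^i\|_3\to0.
\end{equation}

\begin{lemma}\label{lem_rellich}
If $f_i\in\Hd(M_i)$ and $\cE(f_i)\le1$, then a subsequence converges in measure. The limit is also the limit in $L^2_{\rm loc}(\mu)$ of linear functions $\ell_j\in\mathcal L_j$ with $\limsup_i\|\nabla\ell_j^i\|_2\le1+1/j$.
\end{lemma}

\begin{proof}
Arrange that, for each $j$, the approximations to $f_i$ given by $(*)$ converge to some $\ell_j\in\mathcal L_j$. Then $\limsup_i\|f_i-\ell_j^i\|_{L^2(U(p_i,1/j))}\le1/j$. Hence $\ell_j-\ell_{j'}$ has $L^2(\mu)$ norm at most $2/j$ on $\{z_0>1/j\}$ for $j'\ge j$. So $\ell_j$ converges in $L^2_{\rm loc}(\mu)$, and $f_i$ converges in measure to the same limit.
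\end{proof}

We apply this to the gradients. Fix $n$, and let $\Gamma_i$ be the vector of all inner products $\langle\nabla z_k^i,\nabla z_l^i\rangle$ and all Jacobians $*(dz_k^i\wedge dz_l^i\wedge dz_m^i)$ with indices at most $n$. The bounded map $y_i=(1,\Gamma_i)/(1+|\Gamma_i|^2)$ satisfies
$$|\nabla y_i|\le C(n)\sum_{k\le n}\frac{|\nabla^2z_k^i|}{1+|\nabla z_k^i|}.$$
By \eqref{eq_tame}, $\chi^iy_i$ has bounded energy for each $\chi\in\cA$, so we may assume that $y_i$ converges in measure. Since $\Gamma_i$ is bounded in $L^1$, the first component of the limit is positive almost everywhere. Thus $\Gamma_i$ converges in measure. A diagonal argument gives limits $\gamma_{kl}$ of all the inner products and $J_{klm}$ of all the Jacobians.

Put $w_i=|d\Phi_i|^2=\sum_k|\nabla z_k^i|^2$. Since $[v_{k,i}]\le2^{-k}$, we have $w_i\to w:=\sum\gamma_{kk}$ in measure, and
\begin{equation}\label{eq_w}
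\|w_i\|_1+\|w_i\|_{3/2}+\|\nabla w_i\|_1\le C,\qquad w\in L^1(\mu)\cap L^{3/2}(\mu).
\end{equation}
Almost everywhere, $\gamma$ is a nonnegative operator on $\ell^2$ of rank at most three, and $J\in\Lambda^3\ell^2$ satisfies
\begin{equation}\label{eq_J}
J\otimes J=\Lambda^3\gamma,\qquad|J|\le w^{3/2}.
\end{equation}
Indeed, the corresponding relations among the entries hold on each $M_i$.

The next lemma says that the coordinates account for the gradients of all Green's functions.

\begin{lemma}\label{lem_span}
Let $x_i\in M_i$ and $L,s,\delta>0$. For large $i$ there are linear functions $\ell_i$ of a fixed finite set of coordinates, with bounded coefficients, such that
$$\|\nabla\eta_L(G_{x_i})-\nabla(\ell_i\circ\Phi_i)\|_{L^2(U(p_i,s))}\le\delta.$$
\end{lemma}

\begin{proof}
Let $f=\chi_n^i\,\eta_L(G_{x_i})$, where $1/n<s$. By \eqref{eq_tame}, $\|\nabla f\|_2+\|\Delta f\|_{3/2}\le C$. Take $j$ so large that $f$ is supported in $U=U(p_i,1/j)$. Let $f'$ be $\|\nabla f\|_2$ times the approximation to $f/\|\nabla f\|_2$ given by $(*)$. Interpolating between $L^2$ and $L^6$ gives $\|f-f'\|_{L^3(U)}\le Cj^{-1/2}$. Hence
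$$\cE(f-f')=\cE(f')-\cE(f)-2\int(f-f')\Delta f\le Cj^{-1/2}.$$
This is at most $\delta^2$ for large $j$.
\end{proof}

We have no covering theorem for Green balls. The symmetry of $G$ provides the following substitute for the Lebesgue density theorem.

\begin{lemma}\label{lem_density}
Let $A\subset Q_+$ be compact with $\mu(A)>0$, let $A_i$ be corresponding regions, and let $e_i\ge0$ be bounded in $L^1(M_i)$. For every $\delta>0$ there are $t>0$ and, for all large $i$, points $x_i\in M_i$ with
$$|U(x_i,t)\setminus A_i|\le\delta t^{-3},\qquad\int_{U(x_i,t)}e_i\le\delta t^{-1}.$$
\end{lemma}

\begin{proof}
For $F\in\cA$, \eqref{eq_vol} and \eqref{eq_poinc} give
\begin{align*}
t^3\int_{A_i}|U(x,t)\setminus A_i|\,dx&\le t^3\iint_{\{G>t\}}(\one_{A_i}(x)-\one_{A_i}(y))^2\\
&\le C\|\one_{A_i}-F^i\|_2^2+Ct^{-2}\cE(F^i).
\end{align*}
Also $t\int_{A_i}\big(\int_{U(x,t)}e_i\big)dx\le Ct^{-2}\|e_i\|_1$. Choose $F$ close to $\one_A$ in $L^2(\mu)$, and then $t$ large. For large $i$, the sum of the two bounds is less than $\delta|A_i|$.
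\end{proof}

\subsection{The limit has dimension three}

Let $k\in\{0,1,2\}$. A \emph{partial $k$-frame} on $M$ is a smooth function $\sigma:M\to[0,1]$ together with smooth orthonormal vector fields $X_1,\dots,X_k$ defined near $\spt\sigma$. Write $\perp$ for the component orthogonal to all the $X_a$. Given a Green's function $G$, put
$$d=1-\sigma+\sigma\min\{1,|(\nabla G)^\perp|\},\qquad e=|\nabla\sigma|^2+\one_{\{\sigma>0\}}\sum_a|\nabla X_a|^2.$$

\begin{prop}\label{prop_flat}
For $k\le2$, there is no sequence of manifolds in $\cM(c)$, with Green's functions and partial $k$-frames, along which $\int_{\{G>t\}}(d+e)\to0$ for every $t>0$.
\end{prop}

\begin{proof}
Suppose there is one. We suppress its index and put $q=|\nabla G|$. We claim that
\begin{equation}\label{eq_convex}
\liminf\int\varphi''(G)\,q^{9/4}\ge0\qquad\text{whenever }0\le\varphi\in C_c^\infty(0,\infty).
\end{equation}
This leads to a contradiction. By Jensen's inequality and \eqref{eq_MW}, the functions $t\mapsto\int_{\{G=t\}}q^{5/4}$ are bounded by $(4\pi t^2)^{1/4}$. Any local weak-$*$ limit of them is convex by \eqref{eq_convex}. A convex function on $(0,\infty)$ that lies between $0$ and $C\sqrt t$ vanishes identically. Thus $\int_{\{1<G<2\}}q^{9/4}\to0$. But $\{1<G<2\}$ has bounded volume, and the integral of $q^2$ over it is 1.

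We now prove \eqref{eq_convex}. The functions $\varphi,\varphi',\varphi''$ are evaluated at $G$, and we work on the set $\{G\in\spt\varphi\}$. Its volume is bounded, and so are $\int q^3$, $\int|\nabla^2G|^2/q$, and $\|\nabla^2G\|_{3/2}$. The bound on $\int q^3$ gives $\one_{\{\sigma>0\}}(\nabla G)^\perp\to0$ in $L^r$ for every $r<3$. For $k=0$ we get $q\to0$ in $L^{9/4}$, which proves the claim.

On $\{\sigma>0\}$ put $\xi_a=\langle\nabla G,X_a\rangle$. Since $|\nabla\xi_a|\le|\nabla^2G|+q|\nabla X_a|$, the gradient $\nabla\xi_a$ is bounded in $L^{6/5}$, and it is bounded in $L^2$ on $\{q\le R\}$ for each constant $R$.

\medskip
\emph{The case $k=1$.} Write $X=X_1$ and $\xi=\xi_1$. Let $\beta$ be smooth with support in $[-R,R]$, and put
$$B(\xi)=\int_0^\xi s\beta'(s)\,ds,\qquad\Lambda(\xi)=\xi\beta(\xi)-B(\xi)=\int_0^\xi\beta.$$
Let $\zeta$ be a compactly supported cutoff equal to 1 on $[0,R+1]$. The function $h=\sigma\zeta(q)\varphi'\beta(\xi)$ has bounded energy, so
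$$0=\int\langle\nabla G,\nabla h\rangle=\int\xi\,X(h)+o(1).$$
The term containing $X(\sigma)$ tends to zero. The set $\{\sigma>0,\ |\xi|\le R,\ q\ge R+1\}$ has volume tending to zero, so we may also discard the term containing $\zeta'$ and replace $\zeta$ by 1. Integrating by parts and using $\Div(\sigma X)\to0$ in $L^2$, we find
$$o(1)=\int\sigma\big[\varphi''\xi^2\beta(\xi)+\varphi'X(B(\xi))\big]=\int\sigma\varphi''\,\xi\Lambda(\xi)+o(1).$$
Now let $\Lambda$ approximate $|\xi|^{1/4}\xi$ locally uniformly, with $|\Lambda(\xi)|\le|\xi|^{5/4}$. The bound on $\int q^3$ controls the error and gives $\int\varphi''q^{9/4}\to0$.

\medskip
\emph{The case $k=2$.} Put $X_3=X_1\times X_2$ and $\xi=(\xi_1,\xi_2,\xi_3)$. Then $|\xi|=q$ and $\xi_3\to0$ in $L^2$. For any vector field $X$, the field $[X,\nabla G]+(\Div X)\nabla G$ is divergence-free because $\Delta G=0$, and it differs from $\nabla\langle X,\nabla G\rangle$ by at most $Cq|\nabla X|$. Consequently
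\begin{equation}\label{eq_harm}
\int\langle\nabla\xi_a,\nabla h\rangle\to0\qquad(a=1,2,3)
\end{equation}
whenever the functions $h$ are Lipschitz, have bounded energy, and vanish outside $\{\sigma\varphi>0,\ q\le R\}$ for a fixed $R$.

We first show that, for every $R>1$,
\begin{equation}\label{eq_third}
\int_{\{q<R\}}\sigma\varphi\,|\nabla\xi_3|^2\to0.
\end{equation}
Let $\bar\xi_3$ be $\xi_3$ truncated at $\pm R$. For $L>R$, let $\zeta$ decrease from 1 to 0 on $[L,L^2]$ with $|\zeta'(q)|=1/(q\log L)$. Use $h=\sigma\varphi\,\zeta(q)\bar\xi_3$ in \eqref{eq_harm} with $a=3$. The term containing $\nabla(\sigma\varphi)$ tends to zero, since $\zeta\bar\xi_3\nabla(\sigma\varphi)\to0$ in $L^2$. The term containing $\zeta'$ is at most
$$\frac{CR}{\log L}\int\frac{|\nabla^2G|^2}q+o(1).$$
The remaining term dominates the integral in \eqref{eq_third}. Letting $L\to\infty$ proves \eqref{eq_third}.

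Next, for $\lambda>0$ let $\psi(\xi)=(\lambda+|\xi|^2)^{1/8}$. Its second derivatives are bounded, and
\begin{equation}\label{eq_psi}
\psi_{11}+\psi_{22}=\tfrac14(\lambda+|\xi|^2)^{-7/8}\left(2-\frac74\,\frac{\xi_1^2+\xi_2^2}{\lambda+|\xi|^2}\right)\ge0.
\end{equation}
Put $\Psi=(\lambda+q^2)^{1/8}$, and now let $\zeta=\zeta(q)$ decrease linearly from 1 to 0 on $[R/2,R]$. Use $h=\sigma\varphi\zeta\psi_a(\xi)$ in \eqref{eq_harm} and sum over $a$:
\begin{equation}\label{eq_three}
\int\sigma\varphi\zeta\sum_{a,b}\psi_{ab}\langle\nabla\xi_a,\nabla\xi_b\rangle+\int\sigma\zeta\langle\nabla\Psi,\nabla\varphi\rangle+\int\sigma\varphi\langle\nabla\Psi,\nabla\zeta\rangle=o(1).
\end{equation}
The matrix $(X_b(\xi_a))$ differs from the symmetric traceless matrix $\nabla^2G(X_a,X_b)$ by $O(q\sqrt e)$. By \eqref{eq_third} it is therefore within $o(1)$, in $L^2$ with weight $\sigma\varphi\zeta$, of a symmetric traceless matrix whose third row and column vanish. The square of such a matrix is a nonnegative multiple of $\operatorname{diag}(1,1,0)$. So, by \eqref{eq_psi}, the first integral in \eqref{eq_three} has nonnegative lower limit.

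The third integral is at most $CR^{-3/4}\int|\nabla^2G|^2/q$ in absolute value. In the second, $|\langle\nabla\Psi,\nabla\varphi\rangle|\le Cq^{1/4}|\nabla^2G|$ is bounded in $L^{4/3}$, while $\int(1-\sigma\zeta)\le CR^{-3}+o(1)$. Letting $R\to\infty$, we conclude that
$$\liminf\int\Psi\,\varphi''q^2=-\limsup\int\langle\nabla\Psi,\nabla\varphi\rangle\ge0.$$
Since $|\Psi-q^{1/4}|\le\lambda^{1/8}$, letting $\lambda\to0$ gives \eqref{eq_convex}.
\end{proof}

\begin{prop}\label{prop_rank}
The operator $\gamma$ has rank three $\mu$-almost everywhere.
\end{prop}

\begin{proof}
Otherwise there is a compact set $A$ of positive measure on which the rank is some $k\le2$, and on which a fixed $k\times k$ principal submatrix of $\gamma$ lies in a compact set $\mathcal K$ of positive definite matrices. Consider the Gram matrix of the corresponding $k$ gradients on $M_i$. Let $\sigma_i$ be a fixed smooth function of this matrix, equal to 1 near $\mathcal K$ and compactly supported among positive definite matrices. (If $k=0$, take $\sigma_i=1$.) The Gram--Schmidt process gives a partial $k$-frame, and $e_i$ is bounded in $L^1$ by \eqref{eq_tame}.

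On $A_i$ we have $\sigma_i\to1$ in measure. We also have $(\nabla z_l^i)^\perp\to0$ in measure on $A_i$ for every $l$, because its squared length is a ratio of Gram determinants and $\gamma$ has rank $k$ on $A$. Apply Lemma \ref{lem_span}, and recall that $|U(x_i,L)|\le CL^{-3}$. It follows that $(\nabla G_{x_i})^\perp\to0$ in measure on $A_i$ for every choice of poles $x_i$.

Given $n$, take $t$ and $x_i$ from Lemma \ref{lem_density} with $\delta=n^{-4}$. Multiply lengths by $nt$, and renormalize the frame. Then $U(x_i,t)$ becomes $\{G>1/n\}$, and in the new metric
$$\limsup_{i\to\infty}\int_{\{G>1/n\}}(d_i+e_i)\le\delta n^3+\delta n\le\frac2n.$$
Choosing $i$ large for each $n$ contradicts Proposition \ref{prop_flat}.
\end{proof}

\subsection{Rectifiability and multiplicity}

\begin{prop}\label{prop_rect}
The vector measure $J\mu$ defines an integral current $T=\theta\tau\,\cH^3\llcorner S$ with $\partial T=0$. Almost everywhere, the tangent space of $S$ is the range of $\gamma$. The metric defined on it by $g(\gamma a,\gamma b)=\langle\gamma a,b\rangle_{\ell^2}$ satisfies
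$$g(\nabla z_k,\nabla z_l)=\gamma_{kl},\qquad\mu=\theta\vol_g.$$
\end{prop}

\begin{proof}
Let $W_i=\{w_i<L,\ z_0^i>s\}$. By \eqref{eq_w}, the coarea formula, and Fatou's lemma, for almost every $(L,s)$ a subsequence of the $W_i$ has bounded perimeter. Since $|d\Phi_i|^2\le L$ on $\overline W_i$, the currents $\Phi_{i\#}[[W_i]]$ subconverge to an integral current. Suppose also that $\{w=L\}$ and $\{z_0=s\}$ are $\mu$-null. Testing on the forms $F\,dz_k\wedge dz_l\wedge dz_m$ shows that the vector measure of the limit is $J\mu\llcorner\{w<L,\ z_0>s\}$.

As $J\in L^1(\mu)$, it follows that $J\mu=\theta\tau\,\cH^3\llcorner S$ is an integer rectifiable current. By Proposition \ref{prop_rank} and \eqref{eq_J}, $J$ is a nonzero simple 3-vector that spans the range of $\gamma$, and $|J|^2$ is the determinant of $\gamma$ on its range. Hence $\vol_g=|J|^{-1}\cH^3\llcorner S$ and $\mu=\theta\vol_g$. The $g$-gradient of $z_k$ is the $k$th column of $\gamma$, which gives the remaining identity.

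To compute $\partial T$, let $F_1,F_2,F_3$ be cylindrical. Let $\zeta$ decrease from 1 to 0 on $[L,L^2]$ with $|\zeta'(w)|=1/(w\log L)$. By Stokes' theorem,
$$\left|\int_{M_i}\chi_n^i\,\zeta(w_i)\,dF_1^i\wedge dF_2^i\wedge dF_3^i\right|\le C\|\nabla\chi_n^i\|_3\|w_i\|_{3/2}+\frac{C\|\nabla w_i\|_1}{\log L}.$$
Let $i\to\infty$ and then $n,L\to\infty$. By \eqref{eq_cutoff} and \eqref{eq_w}, $T(1,F_1,F_2,F_3)=0$. Every Lipschitz function on $Q$ is a uniform limit of cylindrical functions with bounded Lipschitz constants, so $\partial T=0$.
\end{proof}

Fix a small $\eps>0$. Up to a null set, $S$ is a countable disjoint union of compact sets $A$, each with a cylindrical map $u:Q\to\R^3$ such that:
\begin{itemize}
\item $u$ is injective on $A$ and has positive Jacobian there;
\item the matrix $g(\nabla u_a,\nabla u_b)$ is within $\eps$ of the identity on $A$;
\item on the preimage of a neighborhood of $A$, the components of $u^i=u\circ\Phi_i$ are linear combinations of three Green's functions.
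\end{itemize}
We call $(A,u)$ an \emph{$\eps$-chart}. To obtain these charts, note that almost everywhere some three coordinates have independent differentials on $S$. They are injective on each of countably many pieces \cite[3.2.2]{Fed}. Since $\nabla z_k=0$ almost everywhere on a level set of $z_k$, we may assume that on each piece the three coordinates stay below their truncation heights. Undo the truncations by diffeomorphisms of $\R$, subdivide, and compose with a constant matrix.

Given an $\eps$-chart, let $\sigma_i\in[0,1]$ be a fixed smooth function of the Gram matrix and the Jacobian of $u^i$. We take it to equal 1 where the Gram matrix is within $2\eps$ of the identity and the Jacobian is positive, and to vanish unless the same holds with $3\eps$. By \eqref{eq_tame}, $\cE(\sigma_i)$ is bounded. For a compactly supported function $f$ on $M_i$, put
$$h_i[f](y)=\sum_{u^i(x)=y}\sigma_i(x)f(x),\qquad y\in\R^3.$$
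This is the density of the push-forward of the current $[[M_i]]\llcorner\sigma_if$. Push-forward commutes with boundary, so the total variations satisfy
\begin{equation}\label{eq_BV}
|Dh_i[f]|(\R^3)\le(1+C\eps)\,|D(\sigma_if)|(M_i).
\end{equation}
Moreover, if $E_i\subset A_i$ and $\one_{E_i}\to\one_E$ in measure, with $E\subset A$, then the area formula gives
\begin{equation}\label{eq_weak}
h_i[\one_{E_i}]\,dy\to(\theta\circ u^{-1})\one_{u(E)}\,dy\quad\text{weakly as measures.}
\end{equation}

\begin{prop}\label{prop_mult}
We have $\theta=1$ almost everywhere.
\end{prop}

\begin{proof}
Otherwise, for any $\eps$ there is an $\eps$-chart of positive measure on which $\theta\ge2$. Apply Lemma \ref{lem_density} with $e_i=|\nabla\sigma_i|^2$. For $t<s\le4t$ put $U_i(s)=U(x_i,s)$ and $V_i(s)=|U_i(s)|$. Then $\int_{U_i(s)}|\nabla\sigma_i|\le C\sqrt\delta\,t^{-2}$.

By Lemma \ref{lem_rellich} we may assume that $\eta_{4t}(G_{x_i})$ converges in measure. So for almost every $s\in(t,4t)$, the indicator of $U_i(s)\cap A_i$ converges in measure to that of some $E\subset A$. Use \eqref{eq_weak}, the sharp Sobolev inequality for $BV(\R^3)$, and \eqref{eq_BV}, in this order:
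\begin{align*}
(1-C\eps)\,2^{1/3}\mu(E)^{2/3}&\le\liminf_i\big\|h_i[\one_{U_i(s)}]\big\|_{3/2}\\
&\le(1+C\eps)(36\pi)^{-1/3}\Big(\liminf_iP(U_i(s))+C\sqrt\delta\,t^{-2}\Big).
\end{align*}
Here $\mu(E)\ge\limsup_iV_i(s)-\delta t^{-3}$, and $V_i(s)\ge t^{-3}/C$ by \eqref{eq_vol}. Since $2^{2/3}>3/2$, for small $\eps$ and $\delta$ we obtain
$$\liminf_i\frac{P(U_i(s))^2}{V_i(s)^{4/3}}\ge\frac32(36\pi)^{2/3}\qquad\text{for almost every }s\in(t,4t).$$
On the other hand, $P(U_i(s))^2\le-V_i'(s)$ by the Cauchy--Schwarz inequality, because the flux is 1. The sharp lower bound in \eqref{eq_vol} then gives
$$\int_t^{4t}\frac{P(U_i(s))^2}{V_i(s)^{4/3}}\,ds\le3V_i(4t)^{-1/3}\le4t\,(36\pi)^{2/3}.$$
Fatou's lemma yields $\frac92\le4$, a contradiction.
\end{proof}

\subsection{Proofs of the compactness results}

\begin{proof}[Proof of Theorem \ref{thm_compact}]
By Propositions \ref{prop_rect} and \ref{prop_mult}, $N=(\spt\mu,T,g)$ is a Riemannian current with $\vol_g=\mu$. This is (a). Part (b) follows from $g(\nabla z_k,\nabla z_l)=\gamma_{kl}$, the chain rule, and the $L^{3/2}$ bound in \eqref{eq_w}.

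(c) The Sobolev inequality passes to $\cA$, so there is a bounded map $\Hd(N)\to L^6(\mu)$. For $H\in\cA$, the functions $\Div(H^i\nabla z_k^i)$ are bounded in $L^{3/2}$ and supported in sets of bounded volume. Integrating by parts on $M_i$ and passing to the limit gives
$$\Big|\int H\,g(\nabla F,\nabla z_k)\,d\mu\Big|\le C(H,k)\,\|F\|_{L^6(\mu)}\qquad(F\in\cA).$$
So if $F_n\to0$ in $L^6$ and $\nabla F_n$ converges in $L^2$, the limit is orthogonal to every $\nabla z_k$ and hence vanishes. Thus the map is injective.

Now suppose $\cE(f_i)\le1$, and take the limit $f$ and the functions $\ell_j$ from Lemma \ref{lem_rellich}. By Fatou's lemma, $\ell_j\in L^6(\mu)$ and $\cE(\ell_j)\le(1+1/j)^2$. By \eqref{eq_cutoff} and H\"older's inequality, $\chi_n\ell_j\to\ell_j$ in energy, so $\ell_j\in\Hd(N)$. Taking a weak limit in $j$ gives $f\in\Hd(N)$ and $\cE(f)\le1$. The general case follows by scaling.

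(d) Volumes converge by the choice of $\alpha_i$. If $F\in\cA$ and $F\ge1$ on $K$, then $(1+\eps)F^i\ge1$ on $K_i$ for large $i$. By (b), $\limsup\capac(K_i)\le\capac_N(K)$.

For the reverse inequality fix a small $\alpha>0$, and let $K_i^\alpha=\Phi_i^{-1}\{\dist(\cdot,K)\le\alpha\}$. Apply (c) to almost minimizing test functions that equal 1 on $K_i^\alpha$. We get $f\in\Hd(N)$ with $\cE(f)\le4\pi\liminf\capac(K_i^\alpha)$ and $f=1$ almost everywhere on $O=\{\dist(\cdot,K)<\alpha\}$. Choose $H\in\cA$ equal to 1 on $K$ and to 0 on $Q\setminus O$, and choose $F_n\in\cA$ converging to $f$ in $\Hd(N)$. Since $|\nabla H|\in L^3(\mu)$, multiplication by $H$ is bounded on $\Hd(N)$. Hence the test functions $H+(1-H)F_n$ converge to $H+(1-H)f=f$. This shows $\capac_N(K)\le\liminf\capac(K_i^\alpha)$ for each $\alpha$, and (d) follows if $\alpha_i\to0$ slowly enough.

(e) Given $L$, by \eqref{eq_w} there is a regular value $L_i\in(L,2L)$ of $w_i$ such that $Z_i=\{w_i\ge L_i\}$ has $|Z_i|+P(Z_i)\le C/L$. This set is compact because $w_i$ vanishes at infinity. On a fixed tuple from $\cA$, the difference between $\Phi_{i\#}[[M_i\setminus Z_i]]$ and $T$ is at most $C\int_{\{w\ge L\}}w^{3/2}\,d\mu+o(1)$. Now let $L\to\infty$ slowly with $i$. The masses are bounded, so it suffices to diagonalize over countably many tuples.
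\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_charts}]
Suppose not. After scaling, there are $M_i\in\cM(c)$ and Green balls $U(p_i,1)$ for which $i$ sets do not suffice. Pass to a limit as above. Choose finitely many $(\eps/3)$-charts that cover enough of $\{z_0\ge1\}$ that, for large $i$, their corresponding regions miss less than $\frac\eps2|U(p_i,1)|$ of the volume of $U(p_i,1)$.

Fix one of these charts $(A,u)$, and put $E_i=A_i\cap\{\sigma_i=1\}$. Then $\one_{E_i}\to\one_A$ in measure, and $u^i$ satisfies the required metric bounds on $E_i$. The function $n_i=h_i[\one_{E_i}]$ counts preimages in $E_i$. If $F\in\cA$ is close to $\one_A$ in $L^1(\mu)$, then $h_i[F^i]$ is close to $n_i$ in $L^1$ for large $i$. By \eqref{eq_BV}, $h_i[F^i]$ is bounded in $BV$, and it is supported in the compact set $u(Q)$. Hence $\{n_i\}$ is precompact in $L^1$. By \eqref{eq_weak} and Proposition \ref{prop_mult}, $n_i\to\one_{u(A)}$ in $L^1$, so $\int_{\{n_i\ge2\}}n_i\to0$. Thus $u^i$ becomes injective on $E_i$ after a set of volume $o(1)$ is removed. A bounded number of sets therefore suffices, which is a contradiction.
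\end{proof}

\section{Semicontinuity of the capacity-volume mass}\label{sec_mass}

We use twice the following fact. The end of an AF manifold is foliated by mean convex spheres, so $P(E\cap D)\le P(E)$ whenever $E$ is bounded and $D$ is the region enclosed by a large coordinate sphere.

\subsection{A capacity-volume inequality}

The next proposition is the capacity analog of \cite[Theorem 17]{JLC0} whose absence was noted in \cite{JPP}. Comparing an isoperimetric profile with the Hawking mass goes back to Bray \cite{Bray}; see also \cite{CESY}, and \cite{Jau,BFM} for the passage from perimeter to capacity. We use a weighted profile, so that the constant depends only on local information.

\begin{prop}\label{prop_cv}
Let $M$ be AF, with nonnegative scalar curvature, no compact minimal surfaces, and $m_{ADM}(M)\le m$, where $m>0$. Put $A_0=36\pi m^2$. Let $\Omega\subset M$ be bounded, open, and connected, and suppose that
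\begin{equation}\label{eq_hidden}
|E\cap\Omega|\le V_0\quad\text{for every bounded }E\subset M\text{ with }P(E)\le2A_0.
\end{equation}
If $f$ is Lipschitz with compact support in $\Omega$, and $f\ge1$ on a compact set $K$ of positive volume, then
$$\rho(K)\le\frac{\cE(f)}{4\pi}+m+\frac{C(m,V_0)}{\rho(K)}.$$
\end{prop}

\begin{proof}
We may assume that $f$ is smooth. Choose a smooth function $0\le\omega\le1$ that is positive exactly on $\Omega$ and equals 1 on $\spt f$. For $0<v<\int\omega$, let
$$I(v)=\inf\Big\{P(E):E\text{ bounded},\ \int_E\omega\ge v\Big\}.$$
The function $I$ is nondecreasing. Competitors may be confined to a fixed region $D$, so a minimizer $E$ exists. Enlarging $E$ preserves the constraint, so $E$ is outward minimizing. We have $\int_E\omega=v$, since otherwise $\partial E$ would be a compact minimal surface. In particular the reduced boundary of $E$ meets $\Omega$, and the constraint can be restored by deformations there. As for isoperimetric regions, it follows that $\partial E$ is smooth with mean curvature $\lambda\omega$ for a constant $\lambda\ge0$, and that $I'(v)=\lambda$ if $I$ is differentiable at $v$.

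Each component $E'$ of $E$ is outward minimizing: if $F\supset E'$, then
$$P(F)\ge P(F\cap E)+P(F\cup E)-P(E)\ge P(E').$$
So $E'$ has no cavities, and since $M\cong\R^3$, its boundary is connected. Huisken and Ilmanen \cite{HI} proved that in such a manifold $M$ the Hawking mass of a connected outward minimizing boundary is at most $m_{ADM}(M)$. If $P(E')=4\pi s^2$, this gives $\frac s2(1-\lambda^2s^2/4)\le m$.

Write $I(v)=4\pi r^2$. The function $\frac2s\sqrt{1-2m/s}$ decreases for $s\ge3m$. So if some component has perimeter greater than $A_0$, then
\begin{equation}\label{eq_lambda}
\lambda\ge\frac2r\sqrt{1-\frac{2m}r}.
\end{equation}
Otherwise the components can be sorted into at most $1+I(v)/A_0$ groups, each of perimeter at most $2A_0$. In that case $v\le(1+I(v)/A_0)V_0$ by \eqref{eq_hidden}.

Define $W(4\pi r^2)=\int_{3m}^r4\pi s^2(1-2m/s)^{-1/2}\,ds$ for $r\ge3m$, and $W=0$ on $[0,A_0]$. Since $W$ grows superlinearly, there is $C_0(m,V_0)>0$ with $(1+A/A_0)V_0\le W(A)+C_0$ for all $A\ge0$. The function $\phi(v)=W(I(v))+C_0$ is nondecreasing, and it exceeds $v$ for small $v$. By \eqref{eq_lambda}, $\phi'\ge1$ almost everywhere on $\{\phi(v)<v\}$. Therefore $\phi(v)\ge v$ for all $v$.

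Now $W(4\pi r^2)=\frac{4\pi}3(r+\frac m2)^3+O(r)$. So every subset of $\spt f$ with volume radius $s\ge C$ has perimeter at least $4\pi(s-\frac m2-\frac Cs)^2$, where $C=C(m,V_0)$. We may assume that $\rho=\rho(K)$ is large, since otherwise the conclusion is trivial. Put $V(t)=|\{f>t\}|$. The coarea formula and the Cauchy--Schwarz inequality give
$$\frac1{\cE(f)}\le\int_0^1\frac{-V'(t)\,dt}{P(\{f>t\})^2}\le\frac1{4\pi}\int_\rho^\infty\frac{s^2\,ds}{(s-\frac m2-\frac Cs)^4}=\frac1{4\pi}\Big(\frac1\rho+\frac m{\rho^2}+O(\rho^{-3})\Big).$$
Taking reciprocals completes the proof.
\end{proof}

In proving Theorem \ref{thm_mass} we may assume that $\liminf m_{ADM}(M_i)$ is finite. It is nonnegative by the positive mass theorem. Fix any larger number $m$, and pass to a subsequence with $m_{ADM}(M_i)\le m$. Both kinds of limit have infinite volume. So for the upper bounds it suffices to find $C$ such that
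\begin{equation}\label{eq_limit}
\rho(K)\le\capac_N(K)+m+C/\rho(K)
\end{equation}
for all compact sets $K$ of positive volume in $N$.

\begin{proof}[Proof of Theorem \ref{thm_mass}(a)]
By \eqref{eq_iso}, condition \eqref{eq_hidden} holds in $M_i$ for every $\Omega$, with $V_0=(2A_0/c)^{3/2}$. Proposition \ref{prop_cv} and Theorem \ref{thm_compact}(d) give \eqref{eq_limit}.

For the lower bound, exhaust $X$ by the sets $K_s=X\cap\{z_0\ge s\}$, $0<s<1$. By \eqref{eq_vol} and volume convergence, $\rho(K_s)\ge1/(4\pi s)$. A test function $\chi(z_0)$ that is constant for $z_0\ge1$ has energy $\int(\chi')^2\,dt$. Approximating $\min(z_0/s,1)$ gives $\capac_N(K_s)\le1/(4\pi s)$. Hence $m_{CV}(N)\ge0$.
\end{proof}

\subsection{Pointed $\VF$ limits}

Let $M_i\to N=(Y,d,T)$ be as in Theorem \ref{thm_mass}(b), with base point $p$ in the completion $\overline Y$. We need three facts from \cite{JPP}.
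\begin{enumerate}[(i)]
\item (Section 5.) There are a compact set $K_0\subset Y$ and a $1.1$-bi-Lipschitz map $\Psi$ from $Y\setminus K_0$ onto the complement of a closed ball in $\R^3$. The measure $\Psi_\#\|T\|$ is within a factor $1.1^3$ of Lebesgue measure there.
\item (Definition 13, Theorem 10, and Lemma 6.) For arbitrarily large $r$, the ball $B(p,r)$ is precompact, and it and the balls $B(p_i,r)$ embed in a common space $Z$ by distance-preserving maps, in such a way that the currents and mass measures converge weakly and $p_i\to p$.
\item (Theorem 24, as applied in the proof of Theorem 20.) Let $K\subset Y$ be compact. Let $0\le f\le1$ be Lipschitz, with bounded support and $f=1$ near $K$. Take $r$ large, and let $K_i\subset B(p_i,r)$ be the set of points within distance $\alpha_i\to0$ of $K$ in $Z$. Then there are Lipschitz functions $f_i$ on $M_i$, compactly supported in $B(p_i,r)$ and equal to 1 on $K_i$, with $\limsup\cE(f_i)\le\cE(f)$.
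\end{enumerate}

It remains to verify \eqref{eq_hidden} without an isoperimetric hypothesis.

\begin{lemma}\label{lem_hidden}
Given $A>0$, there is $V_0$ with the following property. For every $R$ and all large $i$ (depending on $R$), each bounded set $E\subset M_i$ with $P(E)\le A$ satisfies $|E\cap B(p_i,R)|\le V_0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We find $V_0$, independent of $R$, such that for large $i$ every such $E$ satisfies
\begin{equation}\label{eq_dich}
\min\big\{|E\cap B(p_i,R)|,\ |B(p_i,R)\setminus E|\big\}\le V_0.
\end{equation}
Extend $\Psi$ to a Lipschitz map on $\overline Y$. Fix $a$ so that $\{|x|<a\}$ contains $\Psi(K_0)$ and the omitted ball. Given $R$, choose $b>2a$ with $\overline B(p,R)\subset\{|\Psi|<b\}$. Then choose $r$ as in (ii) with $\{|\Psi|\le b\}\subset B(p,r-2)$.

Let $Y_r$ be the closure of $B(p,r)$, a compact set. The map $Z\to C(Y_r)$ given by $z\mapsto d_Z(z,\cdot)$ is 1-Lipschitz and preserves distances to points of $Y_r$. By the Arzel\`a--Ascoli theorem it takes bounded sets to precompact sets. We push everything forward by this map, and identify $Y_r$ with its image.

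Consider any sequence $E_i\subset M_i$ with $P(E_i)\le A$. By the coarea formula there are balls $B_i$ about $p_i$, with radii in $(r-1,r)$ and bounded perimeters. Along a subsequence, the images of $[[B_i\cap E_i]]$ and $[[B_i\setminus E_i]]$ converge to integral currents $S$ and $S'$, and the images of the corresponding volume measures converge to measures $\nu$ and $\nu'$. We have
$$\|S\|\le\nu,\qquad\|S'\|\le\nu',\qquad\nu+\nu'\le\|T\|.$$
In the open ball $O$ of radius $r-2$ about $p$, we have $S+S'=T$ and $\|\partial S\|(O)\le A$. It follows that $\|S\|=\nu$ and $\|S'\|=\nu'$ in $O$.

On the annulus $\mathcal N=\{a<|x|<b\}$, the currents $\Psi_\#S$ and $\Psi_\#S'$ are given by integer-valued functions $h$ and $h'$, and $|Dh|(\mathcal N)\le2A$. The measures $|h|\,dx$ and $|h'|\,dx$ are within a factor $1.1^3$ of $\Psi_\#\nu$ and $\Psi_\#\nu'$. By (i), $|h|+|h'|\le1.1^6<2$. So $|h|$ is the indicator of a set of perimeter at most $2A$ in $\mathcal N$, and $h'$ vanishes on this set. The relative isoperimetric inequality holds with a universal constant in annuli with $b>2a$. Hence one of $\nu,\nu'$ gives $\overline B(p,R)$ measure at most $\|T\|(\{|\Psi|\le a\})+CA^{3/2}$. Since the sequence $E_i$ was arbitrary, \eqref{eq_dich} holds with $V_0$ equal to this number plus one.

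\emph{Step 2.} We may enlarge $R$, so assume that $|B(p_i,R)|>2V_0+1$ for large $i$. Fix such an $i$ and a set $E$. Let $D\supset E$ be the region enclosed by a large coordinate sphere. Let $\mathcal C$ be the family of subsets of $D$ that can be joined to $E$ by a finite chain of subsets of $D$ of perimeter at most $A$, in which consecutive sets differ by volume less than 1.

By compactness in $BV$ and lower semicontinuity of perimeter, $\mathcal C$ is compact in $L^1$. So it contains a set $F$ of least perimeter. If a bounded set $F'$ had $|F'\triangle F|<1$ and $P(F')<P(F)$, then $F'\cap D\in\mathcal C$ would have smaller perimeter than $F$. Thus $F$ locally minimizes perimeter. Since $M_i$ has no compact minimal surfaces, $F$ is empty.

By \eqref{eq_dich}, the volume in $B(p_i,R)$ of a member of a chain never lies in $(V_0,V_0+1]$. Along a chain from $\emptyset$ to $E$ this volume starts at 0 and changes by less than 1 at each step. Hence $|E\cap B(p_i,R)|\le V_0$.
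\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mass}(b)]
Let $V_0$ be given by Lemma \ref{lem_hidden} with $A=2A_0$. Take $K$, $f$, $K_i$, and $f_i$ as in (iii), with $\alpha_i\to0$ slowly enough that $|K_i|\to\|T\|(K)$. For large $i$, Proposition \ref{prop_cv} applies with $\Omega=B(p_i,r)$. In the limit,
$$\rho(K)\le\frac{\cE(f)}{4\pi}+m+\frac{C(m,V_0)}{\rho(K)}.$$
The constant depends on neither $K$ nor $f$. Taking the infimum over $f$ gives \eqref{eq_limit}.
\end{proof}

\section{Examples}\label{sec_examples}

\paragraph{\emph{Example 1: The role of scalar curvature}}
Let $\phi>0$ be a smooth nonconstant periodic function on $\R^3$. Let $g_i=\phi(ix)^4\delta$ on the unit ball, interpolated conformally to $\delta$ outside it. These metrics satisfy all the conditions defining $\cM(c)$, for a fixed $c$, except the sign of the scalar curvature. In the ball, the volume densities converge weakly to the mean value $\langle\phi^6\rangle$. By periodic homogenization, the energies $\Gamma$-converge to $\int a^{kl}\partial_kf\,\partial_lf\,dx$ for a constant matrix $a\le\langle\phi^2\rangle I$. In dimension three, the metric with this energy has volume density $\det a\le\langle\phi^2\rangle^3<\langle\phi^6\rangle$. So no one metric accounts for both the limit volume and the limit energy.

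\medskip
\paragraph{\emph{Example 2: The role of the isoperimetric constant}}
Lee and Sormani \cite{LS} construct rotationally symmetric AF manifolds with nonnegative scalar curvature, no compact minimal surfaces, and arbitrarily deep wells. Keep the width of the well and the exterior geometry bounded above and below, let the depth tend to infinity, and place $p_i$ at the mouth. By the maximum principle, the whole well lies in $U(p_i,s)$ for some fixed $s>0$. The volumes of these Green balls are unbounded, so Theorem \ref{thm_compact}(a) fails without \eqref{eq_iso}.

\medskip
\paragraph{\emph{Example 3: Strict loss of mass}}
Fix an AF manifold $M$ with nonnegative scalar curvature, positive mass, and no compact minimal surfaces. Let $M_i=M$, and let $p_i$ tend to infinity. The pointed manifolds converge smoothly to $\R^3$, which has $m_{CV}=0$. Thus the upper bound in Theorem \ref{thm_mass} can be strict.

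\end{document}
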